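# Undecidability of Categorical Quotients

Claude

*Autonomous unpublished manuscript*

*Mathematics Subject Classification.* 14L30, 14L24, 03D35.

**Abstract.** No algorithm decides whether a $\mathbb C^*$-action on a smooth quasi-projective variety has a categorical quotient. This remains so if the quotient may be a prevariety, an algebraic space, a complex space or a constructible set. In the separated categories the problem is already undecidable for normal varieties of dimension seven, and for free actions of any fixed non-trivial connected linear algebraic group. In contrast, every action on a normal variety with general orbits of codimension at most two has a weakly proper categorical quotient among separated algebraic spaces.

## Introduction

Let an algebraic group act on a complex variety. The weakest notion of quotient in Mumford's theory [Mu, 2] is the *categorical quotient*: an invariant morphism through which all invariant morphisms factor uniquely. This article concerns the question of which actions have one.

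The known answers cover special classes. For a subtorus acting on a toric variety, A'Campo-Neuen and Hausen compute a candidate by an algorithm on fans [AC;Ha, 1]. They show that it is categorical if the subtorus has codimension at most two, and they exhibit a $\mathbb C^*$-action on an open subset of $\mathbb C^4$ without categorical quotient [AC;Ha, 2]. A'Campo-Neuen [AC] proved that the candidate is categorical if it has the expected dimension and is *weakly proper*, that is, universally submersive. Both conditions can be read off from the fans. Białynicki-Birula [BB] proposed admitting constructible sets as quotients. Arzhantsev, Celik and Hausen [Ar;Ce;Ha] obtained existence criteria for factorial actions.

We show that the general question has no effective answer, even for the group $\mathbb C^*$, and that changing the category does not help (see Corollary 6.2).

**Theorem.** *From a polynomial $P\in\mathbb Z[a_1,\dots,a_n]$ one can compute a smooth rational quasi-projective $\mathbb C^*$-variety $X$ and a weakly proper invariant morphism $p\colon X\to Y$ onto a normal affine variety with the following properties.*

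1. *If $P$ has no zero in $\mathbb Z_{\ge0}^n$, then $p$ is a categorical quotient among varieties, prevarieties, separated algebraic spaces, Hausdorff complex spaces and constructible sets.*
2. *If $P$ has such a zero, then the action has a categorical quotient in none of these categories.*

Consequently the actions that have a categorical quotient are not recursively enumerable. Any sufficient criterion that can be verified by a finite computation must miss some of them. The method also gives the following (see Corollaries 6.3 and 6.4).

**Theorem.** *In each of the four separated categories above, it is undecidable whether a categorical quotient exists for*

1. *a $\mathbb C^*$-action on a normal quasi-projective variety of dimension $7$;*
2. *a free action of a fixed non-trivial connected linear algebraic group on a smooth quasi-projective variety;*
3. *the trivial action on a smooth prevariety.*

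In the positive direction, the toric result on codimension two extends to all actions once algebraic spaces are admitted (see Theorem 7.1).

**Theorem.** *An action of an algebraic group on a normal variety whose general orbits have codimension at most two has a weakly proper categorical quotient among separated algebraic spaces.*

So for non-trivial $\mathbb C^*$-actions on normal varieties, a quotient in this category always exists up to dimension three, and its existence is undecidable in dimension seven. We do not settle dimensions four to six.

Section 1 turns the problem of contracting a rational curve into a quotient problem. Sections 2 and 3 encode a computation in a linear differential equation, and this equation in a nilpotent thickening $Z$ of $\mathbb P_1\times\mathbb P_n$. In Section 4 we embed $Z$ in a smooth variety to which the relevant sections extend. Section 5 contains the central alternative. If the equation has no solution, contracting a certain curve forces a whole $\mathbb P_1$-fibration to collapse, and a quotient results. If it has a solution, the local ring of a quotient could not be noetherian. The main theorem is proved in Section 6. Section 7 treats codimension two, and Section 8 gives an example.

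Several ideas are borrowed. The rigidity step in Section 5 is modelled on [AC, Section 4]. The non-existence proof adapts Zariski's argument that bounded fixed multiplicities prevent finite generation [Za]. Encoding Diophantine equations by Euler operators is classical [De;Li], and counter machines were used in differential algebra by Umirbaev [Um]. For other undecidable problems in algebraic geometry see [Po].

## 1. Quotients and Rational Curves

We work over $\mathbb C$, and the varieties acted on are irreducible. The words "open" and "near" refer to the complex topology unless we say otherwise. Quotients are sought in five categories:

- (AV) varieties;
- (PV) prevarieties;
- (AS) separated algebraic spaces of finite type;
- (CS) Hausdorff complex spaces;
- (DC) dense constructible subsets of varieties, with the maps that extend to morphisms on Zariski neighbourhoods (see [BB] and [Ar;Ce;Ha, Section 2]).

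All except (PV) are called *separated*. For a point $q$ of an object $Q$, let $\mathcal O_{Q,q}$ be the noetherian local ring of holomorphic germs. In (DC) we take germs on the ambient variety.

As input for an algorithm, a variety with an action is given by affine charts, glueing maps and formulae for the action, all with algebraic coefficients.

**1.1 Lemma.** *Let $f,f'\colon T\to Q$ be morphisms in one of the five categories, with $T$ an irreducible variety.*

*(i) If $f$ is constant on a non-empty open set, then it is constant.*

*(ii) Suppose that $f=f'$ on a non-empty open set. In the separated categories, $f=f'$. In (PV), equality holds on every irreducible subvariety on which $f'$ is constant and which contains a point where $f=f'$.*

*(iii) Let $\kappa\colon T\to Y$ be a proper birational morphism onto a normal variety. If $f$ is constant on the fibres of $\kappa$, then it factors uniquely through $\kappa$. In (AS), $Y$ may be a normal algebraic space.*

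*Proof.* Assertion (i) and the separated case of (ii) follow from the identity theorem. In (PV) the set where $f=f'$ is Zariski locally closed and dense, hence Zariski open. Now apply (i) to the subvariety.

For (iii), note that $\kappa$ is a closed surjection with $\kappa_*\mathcal O_T=\mathcal O_Y$, both algebraically and analytically. This settles all cases but (AS). There the image of $(\kappa,f)$ in $Y\times Q$ is finite and birational over $Y$, so it is the graph of a morphism. ∎

Now suppose that we are given:

> $(*)$ a smooth variety $\widehat W$; an effective ample divisor $H$ on it whose complement $U$ is an affine space $\mathbb C\times\mathbb C^{N-1}$ with coordinates $(z,y)$; and a curve $\Gamma\cong\mathbb P_1$ in $\widehat W$ with $\Gamma\cap U=\{y=0\}$.

For an integer $a>0$, glue $V:=\mathbb C^2\times\mathbb C^{N-1}$ to $\widehat W\times\mathbb C^*$ along
$$\{u_0\neq0\}\xrightarrow{\ \sim\ }U\times\mathbb C^*,\qquad (u_0,u_1,v)\mapsto\big((u_1/u_0,\ u_0^av),\ u_0\big).$$
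Call the result $\widehat X$. The group $\mathbb C^*$ acts on $\widehat X$: by multiplication on the factor $\mathbb C^*$, and with weights $(1,1,-a,\dots,-a)$ on $V$. The coordinate $u_0$ extends to a regular function $s$ on $\widehat X$.

Let $W\subset\widehat W$ be a closed normal subvariety containing $\Gamma$. Let $X$ be the normalization of the closure of $W\times\mathbb C^*$ in $\widehat X$, with the induced action. We identify $W$ with $W\times\{1\}\subset X$.

**1.2 Lemma.** *For $a$ above a bound computable from $(*)$, the following holds.*

*(i) $\widehat X$ is a smooth rational quasi-projective variety, and $X$ is quasi-projective.*

*(ii) Every invariant morphism on $X$, in any of the five categories, is constant on $\Gamma$. If $W=\widehat W$, it takes the same value at the origin of $V$.*

*(iii) Every morphism $g$ from $W$ to a variety that is constant on $\Gamma$ extends to an invariant morphism on $X$, which has the value $g(\Gamma)$ on all of $s^{-1}(0)$.*

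*Proof.* (i) The divisor $H\times\mathbb C^*$ is closed in $\widehat X$, with affine complement $V$. Let $\tau$ be a section of $\mathcal O(mH)$ with affine non-vanishing set $\widehat W_\tau$. On $U$ it is a polynomial. So for large $k$, the product $s^k\tau$ is a section of $\mathcal O(m(H\times\mathbb C^*))$ on $\widehat X$ with non-vanishing set $\widehat W_\tau\times\mathbb C^*$. These affine sets, together with $V$, cover $\widehat X$. Thus $H\times\mathbb C^*$ is ample, and $\widehat X$ is quasi-projective and in particular separated. The rest is clear.

(ii) The closure of $(\Gamma\cap U)\times\mathbb C^*$ in $V$ is the plane $v=0$. Its closure in the part of $X$ above $V$ is finite and birational over this plane, hence isomorphic to it. Every orbit in the plane has the origin in its closure, so invariant morphisms are constant on the plane.

(iii) Consider a sequence in $\{u_0\ne0\}\subset V$ converging to a point with $u_0=0$. We claim that its image $(z,y)$ in $U$ has a subsequence converging to a point of $\Gamma$. Here $y=u_0^av$ tends to $0$, and $z^ay=u_1^av$ is bounded. So we may assume that $z\to\infty$.

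Choose generators $h_j$ of the coordinate ring of an affine neighbourhood of the point $\Gamma\setminus U$. Write $h_j=p_j/q_j$ with polynomials in $(z,y)$ of degree at most $d$ and $q_j(z,0)\not\equiv0$. Along the sequence,
$$h_j(z,y)-h_j(z,0)=O(|z|^{2d-a}).$$
So for $a>2d$ the sequence converges to $\Gamma\setminus U$, which proves the claim.

Now take the regular functions on an affine neighbourhood of $g(\Gamma)$. Through $W\times\mathbb C^*\to W$ they pull back to rational functions on $X$. By the claim, these tend to their values at $g(\Gamma)$ as one approaches $s^{-1}(0)$. Since $X$ is normal, they are regular along $s^{-1}(0)$. This gives the extension. ∎

## 2. Linear Differential Equations

Let $A=\mathbb C[x_1,\dots,x_n]$ with $n\geq1$, and let $\Omega=\bigoplus A\,dx_i$.

**2.1 Definition.** A *linear problem* consists of a free $A$-module $E$ of finite rank, a finitely generated $A$-module $E'$, an element $\eta\in E'$ and a differential operator $D\colon E\to E'$ of order at most one. The last condition means that $D$ is $\mathbb C$-linear and
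$$D(fe)=fD(e)+\sigma(df,e)$$
for an $A$-bilinear map $\sigma\colon\Omega\times E\to E'$. The problem is *solvable* if $\eta\in D(E)$.

**2.2 Example.** Let $P=\sum_{|\alpha|\le d}c_\alpha a^\alpha$ and $\theta_i=x_i\,\partial/\partial x_i$. For unknown polynomials $f_\alpha$ with $|\alpha|\le d$, consider
$$\theta_if_\alpha=f_{\alpha+e_i}\quad(|\alpha|<d),\qquad \sum c_\alpha f_\alpha=0,\qquad f_0(1,\dots,1)=1 .$$
This is a linear problem, the last equation having values in $A/(x_1-1,\dots,x_n-1)$. The first equations say that $P(\theta)f_0=0$. Since $P(\theta)x^a=P(a)x^a$, the problem is solvable if and only if $P$ has a zero in $\mathbb Z_{\ge0}^n$. This is undecidable by the theorem of Davis, Putnam, Robinson and Matiyasevich [Ma].

**2.3 Lemma.** *Solvability of linear problems with rational coefficients is undecidable for $n=2$.*

*Proof.* A two-counter machine has finitely many states $q$. Each state except the final one carries one of two kinds of instruction:

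- increase counter $i$ and go to $q'$;
- if counter $i$ is zero, go to $q'$; otherwise decrease it and go to $q''$.

It is undecidable whether such a machine, started in a state $q_0$ with empty counters, reaches the final state [Mi, Chapter 14].

Identify the configuration $(q;a_1,a_2)$ with $x_1^{a_1}x_2^{a_2}\varepsilon_q\in\bigoplus_qA\varepsilon_q$. Let $T$ be the $\mathbb C$-linear map that sends final configurations to zero and all others to their successors. Consider the equation
$$f-Tf=\varepsilon_{q_0}.$$
If the machine halts, the sum of the configurations in its run is a solution. Suppose it does not halt, and let $\ell(f)$ be the sum of the coefficients in $f$ of the configurations with infinite run. Then $\ell\circ T=\ell$ and $\ell(\varepsilon_{q_0})=1$, so there is no solution.

It remains to write the equation as a linear problem. For an instruction of the first kind, $T(f_q\varepsilon_q)=x_if_q\varepsilon_{q'}$. For one of the second kind, introduce unknowns $g_q,h_q$ subject to
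$$f_q=g_q+x_ih_q,\qquad \partial g_q/\partial x_i=0 .$$
These equations have a unique solution for each $f_q$, and $T(f_q\varepsilon_q)=g_q\varepsilon_{q'}+h_q\varepsilon_{q''}$. ∎

## 3. A Thickening of $\mathbb P_1\times\mathbb P_n$

We fix a linear problem and express its solvability as an extension property of sections. First enlarge $E$ by a summand $Ae_*$ on which $D$ vanishes. This does not affect solvability.

Let $R^0=A\oplus E$ be the algebra with $E^2=0$. The space $R^1=\Omega\oplus E'$ is an $R^0$-module by
$$(f+e)(\omega+e')=f\omega+\big(fe'+\sigma(\omega,e)\big).$$
Let $R=R^0\oplus R^1$ be the algebra with $(R^1)^2=0$. Adjoin a variable $t$ and define
$$\delta\colon R^0[t]\to R^1[t],\qquad \delta\big((f+e)t^m\big)=(df+De-mf\eta)\,t^m .$$
The product rule for $D$ and the relation $E\eta=0$ show that $\delta$ is a derivation. Hence
$$\varphi(r^0+r^1)=r^0+z\,\delta(r^0)+z^2r^1\qquad(r^i\in R^i[t])$$
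defines a $\mathbb C[z^{\pm1}]$-algebra automorphism of $R[t][z^{\pm1}]$ that preserves the degree in $t$.

Let $S_1^0$ be spanned by $t$, the $x_it$, and the $et$ for $e$ in a basis of $E$ containing $e_*$. Let $S^1_1$ be spanned by $\delta(S_1^0)$ and by $t$ times finitely many generators of the $A$-module $R^1$. These two spaces generate a graded subalgebra $S=S^0\oplus S^1$ of $R[t]$ with
$$\delta(S^0)\subset S^1,\qquad S[t^{-1}]=R[t^{\pm1}],\qquad S_{\rm red}=\mathbb C[t,x_1t,\dots,x_nt].$$

Define a sheaf $\mathcal S$ of graded algebras on $\mathbb P_1$ by taking $S[z]$ over $\{z\ne\infty\}$ and $\varphi^{-1}(S[z^{-1}])$ over $\{z\neq0\}$. There are exact sequences
$$0\to S^1_m\otimes\mathcal O(-2)\to\mathcal S_m\to S^0_m\otimes\mathcal O\to0. \tag{1}$$
Set
$$Z:=\operatorname{Proj}\mathcal S\ \subset\ B:=\operatorname{Proj}\operatorname{Sym}\mathcal S_1,\qquad L:=\mathcal O_B(1).$$
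Since $\varphi$ is the identity modulo nilpotents, $F:=Z_{\rm red}$ equals $\mathbb P_1\times\mathbb P_n$, and $L|_F$ is the hyperplane bundle of the second factor. Let $F_0\subset F$ be the divisor $t=0$.

**3.1 Lemma.** *Let $m\ge1$.*

*(i) Every section in $H^0(Z,L^m)$ restricts to a scalar multiple of $t^m$ on $F$. If the problem is unsolvable, this multiple is zero.*

*(ii) If the problem is solvable, then $t^m$ extends from $F$ to $Z$ for all large $m$.*

*(iii) The element $\nu_m:=(e_*t)(x_1t)^{m-1}$ defines a section in $H^0(Z,L^m)$.*

*Proof.* A section of $L^m$ on $Z\setminus F_0$ is an element $r^0+r^1\in R[z]t^m$ with
$$r^0+z\delta(r^0)+z^2r^1\in R[z^{-1}]t^m .$$
This forces $r^0$ to be independent of $z$, and then $\delta(r^0)=0$ and $r^1=0$. Writing $r^0=(f+e)t^m$, we find that $f$ is constant and $De=mf\eta$. This gives (i).

Conversely, every element of $S_m^0$ killed by $\delta$ is a global section of $\mathcal S_m$. This applies to $\nu_m$. If $De=\eta$, it also applies to $(1+me)t^m$, which lies in $S_m^0$ for large $m$. ∎

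## 4. Extension of Sections

We now embed $Z$ in a smooth variety in such a way that, for large $m$, the sections of $L^m$ meet no further obstruction.

By (1), $\mathcal S_1(3)$ is a sum of line bundles of positive degree. So $\mathcal H:=L\otimes\mathcal O_{\mathbb P_1}(3)$ is very ample on $B$. Since $\varphi(t)=(1-z\eta)t$, the element $t$ is a section of $\mathcal H$ that vanishes over $z=\infty$. Its non-vanishing set $B_t$ is an affine space, with $z$ as one coordinate.

Choose sections $b_1,\dots,b_r$ of some power $\mathcal H^d$ that cut out the scheme $Z$. Choose sections $c_0=t^{d+1},c_1,\dots,c_l$ of $\mathcal H^{d+1}$ without common zero. In the total space of $(\mathcal H^{-1})^{\oplus r(l+1)}$, with fibre coordinates $\tau_{ij}$, set
$$\widehat M:=\Big\{\,b_i=\sum_jc_j\tau_{ij},\quad i=1,\dots,r\,\Big\}.$$
This is a bundle of affine spaces over $B$, hence a smooth variety. Its scheme-theoretic intersection with the zero section is $Z$. So the ideal sheaf $\mathcal I$ of $Z$ in $\widehat M$ fits into an exact sequence
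$$0\to\mathcal K\to\mathcal H^{\oplus r(l+1)}\to\mathcal I\to0 .\tag{2}$$
Here and below we omit pullbacks of line bundles from the notation.

The products of the $\tau_{ij}$ with the sections of $\mathcal H$ on $B$ are regular functions generating $\mathcal I$. They define a proper morphism to an affine space, which has $F$ as a fibre and is injective elsewhere.

We call a closed normal subvariety $M\subset\widehat M$ *admissible* if it contains the scheme $Z$. For such an $M$, Stein factorization gives a proper birational morphism
$$\kappa\colon M\to Y:=\operatorname{Spec}\mathcal O(M)$$
onto a normal affine variety. It contracts $F$ to a point and is an isomorphism elsewhere. For $M=\widehat M$ we write $\widehat Y$.

**4.1 Proposition.** *For all large $m$, the restriction $H^0(\widehat M,L^m)\to H^0(Z,L^m)$ is surjective, and the sections of $L^m$ on $\widehat M$ have no common zero outside $F$.*

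*Proof.* The second assertion holds because $\widehat Y$ is affine and $\kappa$ is an isomorphism outside $F$.

The morphism $\psi\colon\widehat M\to\mathbb P_1\times\widehat Y$ is proper. As $\mathcal H$ is ample on $\widehat M$, the bundle $L$ is $\psi$-ample. By Serre's theorems there is an $m_0$ such that for all $m\ge m_0$:

- the higher direct images of $\mathcal K\otimes L^m$ under $\psi$ vanish;
- the direct image of $L^m|_Z$ on $\mathbb P_1$ is $\mathcal S_m$, and the higher ones vanish.

Fix $m\geq m_0$, and put $L_j:=L^m\otimes\mathcal H^j=L^{m+j}\otimes\mathcal O_{\mathbb P_1}(3j)$. Two affine sets cover $\mathbb P_1\times\widehat Y$, so $H^2(\widehat M,\mathcal K\otimes L_j)=0$ for $j\ge0$. By (2),
$$H^1(\widehat M,L_{j+1})=0\quad\Longrightarrow\quad H^1(\widehat M,\mathcal I\otimes L_j)=0\qquad(j\geq0).\tag{3}$$
For $j\geq1$, sequence (1) gives
$$H^1(Z,L_j)=H^1(\mathbb P_1,\mathcal S_{m+j}(3j))=0 .$$
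So for $j\ge1$ the vanishing of $H^1(\widehat M,L_{j+1})$ implies that of $H^1(\widehat M,L_j)$.

These groups vanish for large $j$, because $\widehat M$ is projective over $\widehat Y$. By descending induction, $H^1(\widehat M,L_1)=0$. Now (3) gives $H^1(\widehat M,\mathcal I\otimes L^m)=0$, which is the first assertion. ∎

**4.2 Lemma.** *If $n=2$, there is an admissible $M$ of dimension $5$.*

*Proof.* We have $\dim\widehat M\ge\dim B\geq5$. Take the common zero scheme of $\dim\widehat M-5$ general linear combinations of the above generators of $\mathcal I$. It contains $Z$. By Bertini's theorem it is smooth of dimension $5$ outside $F$. All its components have dimension at least $5$, whereas $\dim F=3$. So it is a local complete intersection that is regular in codimension one, and hence it is normal. Let $M$ be the connected component containing $F$. ∎

## 5. Morphisms Contracting One Curve

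Let $M$ be admissible. Complete the total space of $L^{-1}$ to a $\mathbb P_1$-bundle over $M$, and remove the points at infinity above $F_0$. This gives a normal variety
$$\pi\colon W\to M,$$
with fibre $\mathbb C$ over the points of $F_0$ and fibre $\mathbb P_1$ elsewhere. We regard $M$ as the zero section. Sections of $L^m$ are then functions on the total space of $L^{-1}$ that are homogeneous of degree $m$ along the fibres.

Let $\Gamma\subset F=\mathbb P_1\times\mathbb P_n$ be the graph of $z\mapsto[1:z:0:\dots:0]$. For $M=\widehat M$ we write $\widehat W$ instead of $W$.

**5.1 Lemma.** *The variety $\widehat W$ and the curve $\Gamma$ satisfy $(*)$.*

*Proof.* For large $k$, the sum of the section at infinity and $k$ times the divisor of $t\in H^0(B,\mathcal H)$ is ample. Its complement $U$ is the total space of $L^{-1}$ over the part of $\widehat M$ above $B_t$. There $t$ trivializes $L$ and $\mathcal H$, and the equations of $\widehat M$ can be solved for the $\tau_{i0}$. So $U$ is an affine space with $z$ as a coordinate. The curve $\Gamma\cap U$ is the graph of a polynomial map in $z$. Subtracting this map from the other coordinates turns the curve into the $z$-axis. ∎

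**5.2 Proposition.** *Let $g\colon W\to Q$ be a morphism in one of the five categories that is constant on $\Gamma$.*

*(i) If the linear problem is unsolvable, then $g$ factors uniquely through $\kappa\circ\pi\colon W\to Y$.*

*(ii) If it is solvable, then some morphism from $W$ to a projective space is constant on $\Gamma$ and does not factor through $g$.*

*Proof.* Set $q:=g(\Gamma)$. The normal bundle $\mathcal N$ of $\Gamma$ in $F$ is the restriction of the tangent bundle of $\mathbb P_n$ to a line. Hence $\operatorname{Sym}^k\mathcal N^*$ has no non-zero section for $k\ge1$. By considering leading terms, we see that a holomorphic function near $\Gamma$ in $F$ which vanishes on $\Gamma$ vanishes near $\Gamma$. By Lemma 1.1 (i), $g(F)=q$.

Thus every germ in the maximal ideal $\mathfrak m_q\subset\mathcal O_{Q,q}$ pulls back to a holomorphic function $\phi$ near $F$ in $W$. Expand it along the fibres of $\pi$:
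$$\phi=\sum_{m\ge0}\phi_m .$$
Here $\phi_m$ is a holomorphic section of $L^m$ near $F$ in $M$, and $\phi_0|_F=0$. The restriction of $\phi_m$ to the projective scheme $Z$ is algebraic by GAGA. So Lemma 3.1 (i) applies to it for $m\ge1$.

(i) In the unsolvable case, all $\phi_m$ vanish on $F$. Therefore $g$ is constant near $F$ in $\pi^{-1}(F)$, and hence on all of $\pi^{-1}(F)$.

In particular, $g$ contracts the complete fibre over a point of $F\setminus F_0$. The nearby fibres of $\pi$ are complete as well. They are mapped into a neighbourhood of $q$ that embeds in some $\mathbb C^k$, so they too are contracted. This means that $g=g|_M\circ\pi$ on a non-empty open set.

Every fibre of $\pi$ is irreducible and meets $M$. So by Lemma 1.1 (ii) the equality holds everywhere. Finally, $g|_M$ factors through $\kappa$ by Lemma 1.1 (iii). The factorization is unique because $\kappa\circ\pi$ is surjective.

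(ii) Let $m$ be large. By Lemma 3.1 and Proposition 4.1, there are sections $\sigma_1,\dots,\sigma_k$ of $L^m$ on $M$ whose common zeros lie in $F_0$, with $\sigma_1|_Z=\nu_m$. Since the points at infinity above $F_0$ were removed,
$$g_m:=[1:\sigma_1:\dots:\sigma_k]$$
is a morphism on all of $W$. It is constant on the zero section, hence on $\Gamma$. Assume that all these $g_m$ factor through $g$.

Choose $o\in F_0$ with $z\ne\infty$ and $x_1t\neq0$. Near $o$ in $Z$, the element $x_1t$ trivializes $L$ and defines a fibre coordinate $w$. Then
$$\nu_m=\epsilon\,w^m,\qquad\text{where }\ \epsilon=(e_*t)/(x_1t).$$
The support of the section $e_*t$ is closed and contains $F\setminus F_0$. So the germ of $\epsilon$ at $o$ is non-zero. Choose an artinian quotient $\Lambda$ of the local ring of $Z$ at $o$ in which $\epsilon\ne0$.

The expansion above defines a homomorphism
$$\rho\colon\mathcal O_{Q,q}\to\Lambda[[w]].$$
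For a germ in $\mathfrak m_q$, every $\phi_m$ vanishes at $o$, because $t$ does. So $\rho(\mathfrak m_q)$ lies in the nilpotent ideal $\mathfrak m_\Lambda[[w]]$. Hence $\rho$ kills a power of $\mathfrak m_q$, and its image is finite-dimensional.

On the other hand, since $g_m$ factors through $g$, its affine coordinate $\sigma_1$ is the pullback of a germ at $q$. So the image of $\rho$ contains $\epsilon w^m$ for all large $m$. These elements are linearly independent, a contradiction. ∎

## 6. The Existence Problem

For a linear problem and an admissible $M$, let $X$ be the $\mathbb C^*$-variety that Section 1 attaches to $\Gamma\subset W\subset\widehat W$. It is normal and quasi-projective, of dimension $\dim M+2$. For $M=\widehat M$ it is the smooth variety $\widehat X$.

By Lemma 1.2 (iii), $\kappa\circ\pi$ extends to an invariant morphism $p\colon X\to Y$. This morphism is weakly proper, since its restriction to $M$ is proper and surjective.

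**6.1 Theorem.** *Consider one of the separated categories or, if $M=\widehat M$, any of the five. If the linear problem is unsolvable, then $p\colon X\to Y$ is a categorical quotient. If it is solvable, then the action on $X$ has no categorical quotient.*

For a problem with rational coefficients, the whole construction is effective. The equations of $Z$, the closures, the normalization and the Stein factorization are computed by elimination theory. The general linear combinations in Lemma 4.2 are found by trial, since smoothness and dimension can be tested. All other steps are given by formulae.

We first draw the consequences. Example 2.2 with $M=\widehat M$ yields:

**6.2 Corollary.** *The first theorem of the introduction holds. In each of the five categories, the smooth quasi-projective $\mathbb C^*$-varieties that have a categorical quotient are not recursively enumerable.*

*Proof.* Otherwise the polynomials without a zero in $\mathbb Z_{\ge0}^n$ would be recursively enumerable. Those with a zero are recursively enumerable, so Hilbert's tenth problem would be decidable. ∎

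Lemmas 2.3 and 4.2 yield:

**6.3 Corollary.** *In each separated category, it is undecidable whether a $\mathbb C^*$-action on a normal quasi-projective variety of dimension $7$ has a categorical quotient.* ∎

*Proof of Theorem 6.1.* Let $f\colon X\to Q$ be invariant. By Lemma 1.2 (ii), its restriction $g$ to $W$ is constant on $\Gamma$.

Suppose that the problem is unsolvable. By Proposition 5.2 (i), $g=h\circ\kappa\circ\pi$ for a unique $h\colon Y\to Q$. By invariance, $f=h\circ p$ on $W\times\mathbb C^*$. In the separated categories this implies $f=h\circ p$. In (PV) we have $X=\widehat X$. Then $h\circ p$ is constant on the irreducible set $s^{-1}(0)$ and agrees with $f$ at the origin of $V$. So Lemma 1.1 (ii) again gives $f=h\circ p$.

Suppose that the problem is solvable. By Lemma 1.2 (iii), the morphism provided by Proposition 5.2 (ii) extends to an invariant morphism on $X$. This extension does not factor through $f$. Hence $f$ is not a categorical quotient. ∎

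The fixed point of $\widehat X$ is not essential for undecidability, and neither is the group $\mathbb C^*$.

**6.4 Corollary.** *Fix a separated category.*

*(i) It is undecidable whether a smooth prevariety has a universal morphism to an object of this category.*

*(ii) Let $G$ be a non-trivial connected linear algebraic group defined over $\overline{\mathbb Q}$. It is undecidable whether a free $G$-action on a smooth quasi-projective variety has a categorical quotient.*

*Proof.* (i) Glue $\widehat X$ and $\widehat W\times\mathbb C$ along $\widehat W\times\mathbb C^*$ to a smooth prevariety $X'$. Let $f\colon X'\to Q$ be a morphism.

For $\gamma\in\Gamma\cap U$, the points $(\gamma,s)$ tend both to $(\gamma,0)$ and to the origin of $V$ as $s\to0$. So $f$ is constant on $\Gamma\times\{0\}$. As in the proof of Proposition 5.2 (i), it is then constant on $\Gamma\times\{s\}$ for small $s$, and hence for every $s$.

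Suppose that the problem is unsolvable. Apply Proposition 5.2 (i) for each $s$, and then Lemma 1.1 (iii) to $\kappa\times\mathrm{id}$. This shows that $f$ factors uniquely through the morphism $X'\to\widehat Y\times\mathbb C$ glued from $(p,s)$ and $(\kappa\circ\pi)\times\mathrm{id}$.

Suppose that the problem is solvable. By Lemma 1.2 (iii), each $g_m$ extends to $X'$, independently of $s$. By Proposition 5.2 (ii), applied to $\widehat W\times\{0\}$, one of these extensions does not factor through $f$.

(ii) The function $s$ lifts to a morphism from $X'$ to the affine line with doubled origin, such that the two charts have the preimages $\widehat X$ and $\widehat W\times\mathbb C$. By the proof of Lemma 1.2 (i), the divisor $H\times\mathbb C$ is relatively ample for this morphism.

The group $G$ has a closed subgroup $G_1$ isomorphic to $\mathbb C^*$ or to $\mathbb C$. In both cases the line with doubled origin carries a Zariski locally trivial principal $G_1$-bundle $T$:

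- for $\mathbb C^*$, take $\mathbb C^2\setminus\{0\}$ with weights $(1,-1)$;
- for $\mathbb C$, take the surface $uv=w(w-1)$, with the action that fixes $u$ and sends $w$ to $w+\lambda u$.

The induced principal bundle $G\times^{G_1}T$ is Zariski open in a variety that is affine over $G/G_1$. So it is quasi-projective. By the relative ampleness above, its pullback to $X'$ is a smooth quasi-projective variety, on which $G$ acts freely. The invariant morphisms on this variety are exactly the morphisms on $X'$. So (ii) follows from (i). ∎

## 7. Codimension Two

In small codimension, the existence problem becomes a question about curves on a surface. The following result is the analogue for arbitrary actions of [AC;Ha, 2, Theorem 4.1]. By Section 5 of that paper, the bound two cannot be raised.

**7.1 Theorem.** *Let an algebraic group $G$ act on a normal variety $X$ with general orbits of codimension at most two. Then the action has a weakly proper categorical quotient in (AS).*

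*Proof.* Let $K$ be any field with $\mathbb C\subset K\subset\mathbb C(X)$. By flattening [Ra;Gr, I.5.2.2] and resolution of singularities, $K$ has a smooth projective model $\Sigma$ such that the closure $X'\subset X\times\Sigma$ of the graph of $X\dashrightarrow\Sigma$ is flat over $\Sigma$. Its image $\Sigma^\circ\subset\Sigma$ is Zariski open.

Let $f\colon X\to Q$ be a morphism in (AS) that generically factors through $\operatorname{Spec}K$. The two induced morphisms $X'\times_\Sigma X'\to Q$ agree over the generic point of $\Sigma$. By flatness and the separatedness of $Q$, they agree everywhere. So $X'\to Q$ descends to a morphism $g\colon\Sigma^\circ\to Q$.

Now take $K=\mathbb C(X)^G$. By Rosenlicht's theorem, $\dim\Sigma\le2$. The fibres of $X'\to X$ are complete connected subsets $\Sigma_x\subset\Sigma^\circ$. By the preceding paragraph and Lemma 1.1 (iii), invariant morphisms on $X$ correspond bijectively to morphisms on $\Sigma^\circ$ that are constant on every $\Sigma_x$.

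Suppose first that some invariant morphism has a two-dimensional image. The corresponding $g$ is generically finite. So the sets $\Sigma_x$ of positive dimension consist of finitely many complete curves in total. These are exceptional curves of a resolution of a normal surface, as one sees by resolving the closure of the graph of $g$ in $\Sigma\times Q$ and taking the Stein factorization over $Q$. Hence their intersection matrix is negative definite [Mu, 1].

By Artin's contraction theorem [Art, Corollary 6.12], the connected components of such a configuration can be contracted to points by a proper birational morphism $\Sigma^\circ\to Y$ onto a normal separated algebraic space, which is an isomorphism elsewhere. By Lemma 1.1 (iii), the resulting morphism $X\to Y$ is a categorical quotient. It is universally submersive, because $X'\to\Sigma^\circ\to Y$ is so and factors through it.

Suppose now that all invariant morphisms have images of dimension at most one. The product of two invariant morphisms is invariant, and all subextensions of $\mathbb C(X)/\mathbb C$ are finitely generated. So there is an invariant $f$ such that the function field $K_1$ of its image contains those of all the others.

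If $K_1=\mathbb C$, the quotient is a point. Otherwise $f$ lifts to the normalization of its image. This gives a flat morphism from $X$ onto a Zariski open subset $Y$ of the smooth projective curve with function field $K_1$. By the descent argument above, applied to $K_1$, it is a categorical quotient. Being flat and surjective, it is universally submersive. ∎

## 8. Example

Theorem 6.1 already gives something unexpected for $n=1$. For $\lambda\in\mathbb C$, consider the linear problem
$$xf'-\lambda f=0,\qquad f(1)=1 .$$
It has a polynomial solution exactly when $\lambda\in\mathbb Z_{\ge0}$.

Carry out the construction over $\mathbb Q(\lambda)$ and spread it out. This gives an algebraic family of smooth quasi-projective $\mathbb C^*$-varieties $\widehat X_\lambda$ over the complement of a finite subset of $\mathbb C$. If $\lambda$ is not a non-negative integer, then $\widehat X_\lambda$ has a weakly proper categorical quotient in all five categories. If $\lambda$ is a non-negative integer, it has none, not even among constructible sets. Thus the existence of a categorical quotient is not a constructible condition in families.

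## References

[AC] A. A'Campo-Neuen: Weakly proper toric quotients. arXiv preprint, March 2000.

[AC;Ha, 1] A. A'Campo-Neuen, J. Hausen: Quotients of toric varieties by the action of a subtorus. Tôhoku Math. J. **51** (1999), 1–12.

[AC;Ha, 2] A. A'Campo-Neuen, J. Hausen: Examples and counterexamples for existence of categorical quotients. J. Algebra **231** (2000), 67–85.

[Art] M. Artin: Algebraization of formal moduli II. Existence of modifications. Ann. of Math. **91** (1970), 88–135.

[Ar;Ce;Ha] I. V. Arzhantsev, D. Celik, J. Hausen: Factorial algebraic group actions and categorical quotients. arXiv:0908.0443.

[BB] A. Białynicki-Birula: Categorical quotients. J. Algebra **239** (2001), 35–55.

[De;Li] J. Denef, L. Lipshitz: Power series solutions of algebraic differential equations. Math. Ann. **267** (1984), 213–238.

[Ma] Yu. Matiyasevich: Hilbert's Tenth Problem. MIT Press, Cambridge, 1993.

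[Mi] M. Minsky: Computation: Finite and Infinite Machines. Prentice-Hall, Englewood Cliffs, 1967.

[Mu, 1] D. Mumford: The topology of normal singularities of an algebraic surface and a criterion for simplicity. Publ. Math. IHÉS **9** (1961), 5–22.

[Mu, 2] D. Mumford: Geometric Invariant Theory. Springer, Berlin, 1965.

[Po] B. Poonen: Undecidable problems: a sampler. arXiv:1204.0299.

[Ra;Gr] M. Raynaud, L. Gruson: Critères de platitude et de projectivité. Invent. Math. **13** (1971), 1–89.

[Um] U. Umirbaev: Algorithmic problems for differential polynomial algebras. arXiv:1509.07230.

[Za] O. Zariski: The theorem of Riemann–Roch for high multiples of an effective divisor on an algebraic surface. Ann. of Math. **76** (1962), 560–615.
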